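# CROSSOVER FROM CONVECTIVE TO DIFFUSIVE FIRST PASSAGE IN PLANAR MULTIPOLE FLOWS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The transit time of a Brownian tracer is studied for any finite planar array of point sources and sinks with zero net strength. Its long-time distribution is proved to follow one scaling law, uniformly in the Péclet number $Pe$. The scaling function depends only on the leading multipole order $N$ and is determined exactly by a generalized Mathieu equation. The known convective tail $t^{-(2N+2)/(N+2)}$ ends at a time proportional to $Pe^{1+2/N}$. At much later times the first-passage density is $4\pi D/(Qt\ln^2t)$ for every array, where $D$ is the diffusivity and $Q$ the total injection rate.

P.A.C.S. Numbers: 47.55.Mh, 05.40.+j

---

A tracer test between wells records how long the injected material takes to reach the pumps. The latest arrivals have travelled farthest, so the tail of this record carries information about the surrounding medium. To interpret it, one must know what a homogeneous medium would give.

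Koplik, Redner and Hinch [1] addressed this question for planar potential flows. Without diffusion they found the first-passage density $p(t)\propto t^{-4/3}$ for a dipole and, by a scaling argument, $t^{-(2N+2)/(N+2)}$ for a $2^N$-pole. They contrasted this with the $1/(t\ln^2t)$ of pure diffusion and studied the combination by simulation, in which diffusion seemed secondary for the dipole. Further work on these flows includes [2], and conformal mapping has given detailed solutions for steady concentration fields [3]. We know of no result that gives the tail in the unbounded plane with both mechanisms present. Here we obtain it for every neutral array, uniformly in the Péclet number.

Place wells of nonzero strengths $Q_1,\dots,Q_n$ at distinct points $z_j$ of the complex plane, with $\sum Q_j=0$. Let $Q$ be the sum of the positive strengths. The concentration obeys

$$\partial_tc+\vec u\cdot\nabla c=D\nabla^2c,\qquad \vec u=\nabla\phi, \tag{1}$$

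where, after a rotation of the axes,

$$\Psi=\phi+i\psi=\sum_j\frac{Q_j}{2\pi}\ln(z-z_j)=Mz^{-N}+O(z^{-N-1}),\qquad M>0. \tag{2}$$

Tracer is released at the sources in proportion to the fluid flux and is removed on reaching a sink. Its transit time $T$ has density $p(t)$, and $S(t)=\mathrm{Prob}(T>t)$. We hold the flow fixed and vary $D$, with $Pe=Q/2\pi D\ge Pe_0$ for an arbitrary $Pe_0>0$. Define

$$\ell=(M/2D)^{1/N},\qquad t_*=\ell^2/D,\qquad \beta=\frac N{N+2}. \tag{3}$$

Below, $\sim$ means that a ratio tends to one, and $\gamma$ is Euler's constant. The positive constants $C,c$ depend only on the array and on $Pe_0$.

**Theorem.** *There are positive functions $F$ and $f=-F'$, depending only on $N$, with the following properties.*

*(i) As $t\to\infty$, uniformly in $Pe\ge Pe_0$,*

$$S(t)\sim\frac DQ\,F(t/t_*). \tag{4}$$

*(ii) If the flow has no stagnation point, then in the same uniform sense*

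$$p(t)\sim\frac D{Qt_*}\,f(t/t_*). \tag{5}$$

*For any other array, Eq. (5) holds uniformly under the added restriction $t\ge\epsilon t_*$, for each fixed $\epsilon>0$.*

*(iii) The function $F$ is given by*

$$\Lambda(\sigma)\equiv\sigma\int_0^\infty e^{-\sigma x}F(x)\,dx=2\pi\sigma\int_0^\infty r\,dr\sum_{m\in\mathbb Z}(-1)^mI_m(r^{-N})\,v_m(r), \tag{6}$$

*where $v_m$ is the solution of*

$$v_m''+\frac{v_m'}r=\Big(\frac{m^2N^2}{r^2}+\frac{N^2}{r^{2N+2}}+\sigma\Big)v_m \tag{7}$$

*that vanishes at infinity and satisfies $v_m\sim I_m(r^{-N})$ as $r\to0$. Its limiting forms are*

$$F\sim Ax^{-\beta},\qquad f\sim\beta Ax^{-1-\beta}\qquad(x\to0), \tag{8}$$

$$F\sim\frac{4\pi}{\ln x},\qquad f\sim\frac{4\pi}{x\ln^2x}\qquad(x\to\infty), \tag{9}$$

*with $A=2N(2^{2/N}B/N^2)^\beta$ and $B=\int_{-\infty}^\infty(1+y^2)^{-1-1/N}dy$.*

*(iv) There is an effective radius $a_*=(e^\gamma M/4D)^{1/N}[1+O(e^{-cPe})]$ such that, as $t/t_*\to\infty$, uniformly in $Pe\ge Pe_0$,*

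$$\frac{4\pi D}{QS(t)}=\ln\frac{4Dt}{a_*^2}-\gamma+o(1). \tag{10}$$

Since $\Psi'$ has $n-N-1$ finite zeros, the first case in (ii) is $n=N+1$. It includes the dipole and the linear quadrupole of Ref. [1]. The exponent $1+\beta=(2N+2)/(N+2)$ is the one found there. In the variable $\ln r$, Eq. (7) is the modified Mathieu equation for $N=1$, and otherwise the generalized Mathieu equation studied by Zamolodchikov [4].

To prove the theorem, we compare the array with the *point multipole* $\Psi=Mz^{-N}$, whose only well is the origin. Quantities belonging to the latter carry a subscript $\infty$. We first derive identities and a smoothness bound valid for both flows. We then analyze the convective tail and the point multipole, make the comparison, and invert the Laplace transforms.

Both flows are simplest in the streamline coordinates used in [1,3]. Let $X_t$ be the particle position. In the clock $\vartheta=\int|\vec u|^2dt$, the value of $\Psi$ along the path is a planar Brownian motion with diffusivity $D$ and unit drift in $\phi$. It almost surely avoids the countably many values that $\Psi$ takes at stagnation points and at $z=\infty$. The particle therefore reaches a sink, where $\phi=+\infty$, in the time

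$$T=\int U\,d\vartheta,\qquad U=|\vec u|^{-2}.$$

This is finite because $U$ decays there at least as fast as $\phi^{-2-2/N}$.

Far upstream, the flow domain in these coordinates consists of half-cylinders for the array, and of $N$ half-planes for the point multipole. First passage from one equipotential to the next preserves the measure $d\psi$. This defines a Markov measure $\mu$ on paths issuing from $\phi=-\infty$. For the array, $\mu/Q$ is the law of the tracer. For the point multipole, $\mu$ has infinite mass. Put

$$\mathcal S(t)=\mu(T>t),\qquad \Phi(s)=\int(1-e^{-sT})\,d\mu .$$

Then $\mathcal S=QS$ for the array. Rescaling by $\ell$ and $t_*$ gives $\mathcal S_\infty(t)=DF(t/t_*)$ and $\Phi_\infty(s)=D\Lambda(st_*)$. We take this as the definition of $F$.

Let $G(z,z')$ be the mean occupation density at $z'$ of a particle started at $z$. Girsanov's formula gives

$$G(z,z')=e^{[\phi(z')-\phi(z)]/2D}g(z,z'), \tag{11}$$

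where $g$ is the symmetric Feynman–Kac Green's function of $H=-D\nabla^2+|\vec u|^2/4D$. Reversing the flow thus transposes $G$. Moreover, for $V\ge0$,

$$\int d\mu\int_0^TV(X_t)\,dt=\int V\,d^2z. \tag{12}$$

For the point multipole, Eq. (12) holds because $\psi$ is uniform, the mean clock time per unit of $\phi$ is one, and $d^2z=U\,d\phi\,d\psi$. For the array, take $V$ smooth with compact support away from the wells. Then $W=GV$ is bounded and solves $\nabla\cdot(D\nabla W+\vec uW)=-V$. It vanishes at the sinks, since the chance of returning from a level $\phi$ to the support of $V$ is $O(e^{-\phi/D})$.

Near well $j$, the $\psi$-average of $W$ is $\alpha_j+\alpha_j'e^{-\phi/D}$, and the flux of $D\nabla W+\vec uW$ out of the well is $Q_j\alpha_j$. At a sink $\alpha_j=0$, and at a source boundedness forces $\alpha_j'=0$. There is no flux at infinity, which is a removable singularity in the coordinate $1/z$. The divergence theorem gives $\int V=\sum_{\rm sources}Q_j\alpha_j$, which is Eq. (12).

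Now let $V\ge0$ be bounded, and bounded away from zero near infinity. Let $h^\pm(z)$ be the mean of $\exp(-\int_0^TV\,dt)$ from $z$ in the flows $\pm\vec u$. These functions decay exponentially at infinity, where the drift is bounded. Use the identity

$$1-e^{-\int_0^TV}=\int_0^TV(X_t)\,e^{-\int_t^TV}dt,$$

together with the Markov property and Eq. (12). The result is

$$h^++G(Vh^+)=1,\qquad h^-+G^{\mathsf T}(Vh^-)=1,\qquad \Phi[V]\equiv\int\big(1-e^{-\int V}\big)d\mu=\int Vh^+. \tag{13}$$

Take two pairs $(G_1,V_1)$ and $(G_2,V_2)$ defined on a region that supports both weights. Multiply the equation for $h_1^+$ by $V_2h_2^-$, and the equation for $h_2^-$ by $V_1h_1^+$. Integrating and subtracting gives

$$\int V_1h_1^+-\int V_2h_2^-=\int(V_1-V_2)h_1^+h_2^-+\iint(V_2h_2^-)(z)\,(G_2-G_1)(z,z')\,(V_1h_1^+)(z'). \tag{14}$$

For identical pairs this shows that $\Phi[V]$, and hence the law of $T$, is unchanged by reversing the flow. This symmetry and Eq. (12) are point-well versions of known relations of reservoir theory [5].

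Equation (14) has two further consequences. For one flow and two weights,

$$\big|\Phi[V_1]-\Phi[V_2]\big|\le\int|V_1-V_2|\,h_2^-. \tag{15}$$

The right side is at most $\int|V_1-V_2|$. It is also at most $\epsilon\Phi[V_2]$ when $|V_1-V_2|\le\epsilon V_2$. For two flows and one weight, division by $\Phi_1\Phi_2$ shows that *$1/\Phi_1[V]-1/\Phi_2[V]$ is an average of $G_1-G_2$ over pairs of points in the support of $V$.*

To obtain densities pointwise we need some smoothness in time. We claim that, for both flows, $q=-\mathcal S'$ exists, is positive, and satisfies

$$|q'(t)|\le C\Big(1+\frac{t_*}t\Big)^{3N}\frac{\Phi(1/t)^2}{Dt^2}. \tag{16}$$

Let $P(z,t)$ be the probability of absorption by time $t$, starting from $z$. It increases with $t$ and solves $\partial_tP=D\nabla^2P+\vec u\cdot\nabla P$. By Eq. (13) with $V=1/t$, its integral $\mathcal A(t)$ over the plane is at most $e\,t\,\Phi(1/t)$.

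If $d(z)$ is the distance to the nearest well, then $|\vec u|\le CD\ell^Nd^{-N-1}$, with the corresponding Cauchy bounds on derivatives. Put $r=\delta\sqrt{Dt}$, with $\delta$ small. Around any point with $d\ge r$, the disk of radius $r'=r/[2+2(\ell/r)^N]$ has bounded local Péclet number. At such a point, and for times in $[t/2,2t]$, the interior $L^1$ estimate for parabolic equations gives

$$|\partial_t^2P|\le\frac{CD^2}{r'^6}\,\mathcal A(2t)\le\mathcal K(t)\equiv C_\delta\Big(1+\frac{t_*}t\Big)^{3N}\frac{\mathcal A(2t)}{Dt^3}.$$

To extend this to $d<r$, set

$$\omega(t)=\sup_z|P(z,t+2\tau)-2P(z,t+\tau)+P(z,t)|\le2.$$

This second difference solves the same equation and vanishes at the sinks. Stop the particle when it reaches $d=r$, is absorbed, or has run for time $t/2$. Since $\vec u$ is divergence free away from the wells, Nash's estimate [6] bounds the transition density at time $t/2$ by $C/Dt$, independently of $\vec u$. The third alternative therefore has probability at most $C\delta^2$, which we make less than $2^{-3N-4}$. For $t\ge2\tau$,

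$$\omega(t)\le\tau^2\mathcal K(t)+2^{-3N-4}\omega(t/2).$$

Because $\mathcal K(t/2)\le2^{3N+3}\mathcal K(t)$, iteration down to times below $2\tau$ gives

$$\omega(t)\le2\tau^2\mathcal K(t)+2(2\tau/t)^{3N+4}.$$

Letting $\tau\to0$, we find $|\partial_t^2P|\le2\mathcal K(t)$ everywhere.

Finally,

$$\mathcal S(t_1+t_2)=\int_{T>t_1}[1-P(X_{t_1},t_2)]\,d\mu .$$

Differentiate twice in $t_2$, take $t_1=t_2=t/2$, and use $\mathcal S(t/2)\le C\Phi(1/t)$. This gives Eq. (16). Positivity of $q$ follows from $\partial_tP>0$. Indeed, a zero of $\partial_tP$ would, by the strong maximum principle, make absorption impossible before that time from every starting point.

We turn to the convective tail, for the point multipole and for arrays without stagnation points. Set

$$b=\Big(\frac{BM^{2/N}}{N^2t}\Big)^\beta,\qquad\lambda=\frac bD=\frac A{2N}\Big(\frac{t_*}t\Big)^\beta .$$

We show that when $\lambda\to\infty$, and for an array also $t\to\infty$,

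$$\mathcal S(t)\sim2Nb,\qquad q(t)\sim2N\beta\,b/t. \tag{17}$$

For the point multipole this is Eq. (8).

In the flat metric $|d\Psi|$, the regions $\phi<0$ and $\phi>0$ are now entire half-cylinders or half-planes. The only singular point at finite distance is $o$, the image of $z=\infty$. From it emanate $2N$ branches of the level $\phi=0$. With $d_o$ the flat distance to $o$,

$$|\partial_\psi^jU|\le Cd_o^{-2-2/N-j}\quad(j\le2),\qquad U\sim N^{-2}M^{2/N}|\Psi|^{-2-2/N}\quad\text{near }o. \tag{18}$$

The last relation may be differentiated, since $U$ is the squared modulus of the locally analytic function $dz/d\Psi$.

Reset $\vartheta$ to zero at the first arrival on $\phi=0$. Under $\mu$, the arrival point has distribution $d\psi$ and is independent of the increment $Z_\vartheta$ of $\Psi$ from that point. For $\vartheta>0$, $Z$ is the drifting Brownian motion. For $\vartheta<0$, $\mathrm{Im}\,Z$ is Brownian, while $-\mathrm{Re}\,Z$ has the law of the modulus of a three-dimensional Brownian motion with unit drift, run for time $|\vartheta|$ [7]. The standard bound on Brownian motion crossing a straight line then shows that

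$$E(\eta,b')=\{|Z_\vartheta-\vartheta|\le\eta(b'+|\vartheta|)\text{ for all }\vartheta\}$$

fails with probability at most $Ce^{-c\eta^2b'/D}$.

Suppose the path arrives at distance $yb$ from $o$ along the zero level. Its arrival point is then the center of a regular flat disk of radius $yb$. On $E(\frac1{10},yb)$, the path stays within $0.65\,yb$ of that center while $|\vartheta|\le yb/2$, and has $|\phi|\ge0.7|\vartheta|$ otherwise. Hence $d_o\ge c(yb+|\vartheta|)$, and Eq. (18) gives $T\le Cty^{-1/\beta}$.

Let $E=E(\lambda^{-1/4},b)$. For any fixed $y_1>0$ and large $\lambda$, this event is contained in $E(\frac1{10},yb)$ for all $y\ge y_1$. Choose $y_1$ small and $y_2$ large. Then on $E$:

- For $y<y_1$, the stretch $|\vartheta|\le b$ alone gives $T>2t$.
- For $y>y_2$, the bound just obtained gives $T<t/2$.
- On $[y_1,y_2]$, the ratio $T/t$ converges uniformly to $y^{-1/\beta}$, together with two $y$-derivatives. This follows from Eq. (18) by dominated convergence, after rescaling $\vartheta$ by $b$.

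The exceptional paths have mass

$$\mu(E^c,\ T\ge t/2)\le Cb\Big(e^{-c\sqrt\lambda}+\int_{y_2}^\infty e^{-c\lambda y}dy\Big)\le Cb\,e^{-c\sqrt\lambda}. \tag{19}$$

The first relation in Eq. (17) follows. Applied at all earlier times, with $\mathcal S\le Q$ at bounded times for the array, it also gives $\Phi(1/t)\le t^{-1}\int_0^t\mathcal S\le Cb$.

On $[t/2,2t]$, the paths in $E$ contribute a density $q_E$. It is the mean of $1_E\,b/|\partial_yT|$, summed over the $2N$ branches. Thus $q_E(t)\sim2N\beta b/t$, and $q_E$ has Lipschitz constant $O(b/t^2)$. The remainder $q-q_E$ is nonnegative and has mass bounded by Eq. (19). By Eq. (16), its Lipschitz constant is at most $C\lambda^{3N+7}b/t^2$. Such a function is $o(b/t)$ at $t$, which completes the proof of Eq. (17).

We next solve the point multipole, in units $D=\ell=1$. Write $z=re^{i\theta}$ and $\rho=r^{-N}$, and let $h=h^+$ for the constant weight $V=\sigma$. The function $v=e^{\rho\cos N\theta}h$ solves

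$$\nabla^2v=(N^2r^{-2N-2}+\sigma)v.$$

By symmetry $v=\sum_mv_m(r)e^{imN\theta}$ with $v_m=v_{-m}$, and $v_m$ obeys Eq. (7).

Now $0\le h\le1$, and $h\to1$ as $\rho\cos N\theta\to+\infty$, because $T\to0$ in probability there. The factor $e^{\rho\cos N\theta}$ concentrates each Fourier integral at $\cos N\theta=1$, so $v_m\sim I_m(\rho)$ as $r\to0$. Substituting

$$e^{-\rho\cos N\theta}=\sum_m(-1)^mI_m(\rho)e^{imN\theta}$$

into $\Lambda=\sigma\int h\,d^2z$ gives Eq. (6).

At large $\sigma$, Eq. (8) implies $\Lambda\sim\Gamma(1-\beta)A\sigma^\beta$. For small $\sigma$, we average $v+\sigma gv=e^{\rho\cos N\theta}$, which is Eq. (13), over angles:

$$v_0(r)+\frac\sigma N\int_0^\infty I_0(\min(\rho,\rho'))\,K_0(\max(\rho,\rho'))\,v_0(r')\,r'dr'=I_0(\rho).$$

Letting $r\to\infty$, by dominated convergence,

$$\sigma\int_0^\infty K_0(r^{-N})\,v_0(r)\,r\,dr=N. \tag{20}$$

Take $R=\sigma^{-1/3}$ and $\sigma'=\sigma(1+N^2\sigma^{1/3})$. For $r>R$, the maximum principle gives

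$$\alpha K_0(\sqrt{\sigma'}\,r)\le v_0(r)\le\alpha K_0(\sqrt\sigma\,r),\qquad\alpha=\frac{v_0(R)}{K_0(\sqrt\sigma R)}\le C.$$

In this region $h=v[1+O(\rho)]$. Also $K_0(\rho)=N\ln(r/r_c)+O(\rho^2|\ln\rho|)$, with $r_c=(e^\gamma/2)^{1/N}$. Since $h\le1$ and $v_0\le I_0(\rho)$, the region $r<R$ contributes only $O(\sigma R^2\ln R)$ to $\Lambda$ and to Eq. (20). Using $\int_0^\infty xK_0\,dx=1$ and $\int_0^\infty xK_0\ln x\,dx=\ln2-\gamma$, we obtain

$$\Lambda=2\pi\alpha+O(\sigma^{1/4}),\qquad1=\alpha\ln\frac{2e^{-\gamma}}{r_c\sqrt\sigma}+O(\sigma^{1/4}).$$

Therefore

$$\frac1{\Lambda(\sigma)}=\frac1{4\pi}\ln\frac{4e^{-2\gamma}}{r_c^2\sigma}+O(\sigma^{1/5}). \tag{21}$$

In particular, $c\sigma^\beta\le\Lambda(\sigma)\le C(1+\sigma)$ for all $\sigma>0$.

We can now compare an arbitrary array with the point multipole. Near infinity there is a conformal coordinate $\zeta=z+\text{const}+O(1/z)$ in which $\Psi=M\zeta^{-N}$ exactly. Let it be valid for $|\zeta|\ge R_0$. Its Jacobian is $J=|dz/d\zeta|^2=1+O(|\zeta|^{-2})$. By conformal covariance of $H$, the two flows have the same Dirichlet Green's function $g^0$ in $|\zeta|>R_0$.

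Let $k$ denote either $g-g^0$ or $g_\infty-g^0$. It is nonnegative and symmetric. In each variable it is a solution of $Hk=0$, bounded at infinity, that equals the full Green's function on $|\zeta|=R_0$.

The function $Dg$ is the Green's function of $-\nabla^2+|\vec u|^2/4D^2$, so it decreases as $D$ decreases. The same holds for $Dg_\infty$. Both are therefore bounded by $C$ between the circles $|\zeta|=R_0$ and $|\zeta'|=2R_0$. Hence $k\le C/D$ when both points lie on the larger circle.

Put $\rho=(\ell/|\zeta|)^N$. Its value $\rho_1$ on the larger circle is proportional to $Pe$. Comparison with the solution $I_0(\rho)$, in each variable in turn, gives

$$k(\zeta,\zeta')\le\frac CD\,\frac{I_0(\rho)I_0(\rho')}{I_0(\rho_1)^2}\qquad(|\zeta|,|\zeta'|\ge2R_0).$$

The exponential in Eq. (11) is at most $e^{\rho+\rho'}$. For $\rho,\rho'\le\rho_1/4$, and in particular for $|\zeta|,|\zeta'|\ge8R_0$, it follows that

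$$D|G-G_\infty|\le\frac{Ce^{\rho_1}}{I_0(\rho_1)^2}\le Ce^{-cPe}. \tag{22}$$

In the coordinate $\xi=1/\zeta$, the equation for $k$ is $\nabla^2k=N^2\ell^{2N}|\xi|^{2N-2}k$, which is regular at $\xi=0$. On a disk of radius $c/\ell$, the interior gradient estimate gives $|\nabla k|\le C\ell/D$. Thus, for $R\ge C\ell$ and $|\zeta|,|\zeta'|\ge R$,

$$D(G-G_\infty)=\kappa+O(\ell/R). \tag{23}$$

Here $\kappa$ is the limit of $D(g-g_\infty)$ as both points go to infinity. By Eq. (22), $\kappa=O(e^{-cPe})$.

For the array, choose the weight equal to $s$ on $|\zeta|>R$ and zero elsewhere. In the $\zeta$ plane it becomes $V=sJ\,1_{|\zeta|>R}$. Equation (15) gives

$$\Phi[V]=\Phi(s)+O(sR^2),\qquad\Phi_\infty[V]=\Phi_\infty(s)[1+O(R^{-2})]+O(sR^2). \tag{24}$$

This step disposes of everything near the wells, including stagnation points, at a cost independent of $D$. The difference $1/\Phi[V]-1/\Phi_\infty[V]$ is an average of $G-G_\infty$, and we estimate it in two ways.

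First fix $R\ge8R_0$ and let $s\to0$. By Eq. (22),

$$\Phi_\infty[V]/\Phi[V]=1+O\big(e^{-cPe}\Lambda(st_*)\big).$$

This error tends to zero uniformly, because $t_*$ is a power of $Pe$, $\Lambda$ grows at most linearly, and $\Lambda(0^+)=0$. The terms $O(sR^2)$ are also negligible. Indeed $Dt_*^\beta$ is independent of $D$, so $\Phi_\infty(s)\ge cs^\beta$. Since $R$ may be arbitrarily large,

$$\Phi(s)\sim\Phi_\infty(s)\qquad\text{as }s\to0,\text{ uniformly in }Pe\ge Pe_0. \tag{25}$$

Second, let $\sigma=st_*\to0$ and take $R=\ell\sigma^{-1/3}$, so that $sR^2=D\sigma^{1/3}$. Equations (21), (23) and (24) give

$$\frac{4\pi D}{\Phi(s)}=\ln\frac{4e^{-2\gamma}D}{a_*^2s}+O(\sigma^{1/5}),\qquad a_*=r_c\,\ell\,e^{-2\pi\kappa}. \tag{26}$$

This $a_*$ has the form stated in (iv). The point multipole obeys the same formula with $\kappa=0$.

It remains to invert the transforms. To prove uniformity, it suffices to consider sequences of $(t,D)$ along which $t\to\infty$ and $x=t/t_*$ has a limit $x_0\in[0,\infty]$. We use the continuity theorem in the following form [8]: pointwise convergence of the Laplace transforms of positive measures on $[0,\infty)$ to a finite limit implies convergence of their distribution functions at points of continuity.

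Consider the nonincreasing functions $\mathcal S(ty)/\Phi_\infty(1/t)$ and $\mathcal S_\infty(ty)/\Phi_\infty(1/t)$ of $y$. By Eq. (25), their Laplace transforms have the same limit. It is

$$s^{\beta-1},\qquad\frac{\Lambda(s/x_0)}{s\Lambda(1/x_0)},\qquad\text{or}\qquad\frac1s,$$

according as $x_0$ is zero, finite and positive, or infinite. Each is the transform of a positive continuous function. By monotonicity, both sequences converge to that function pointwise. Setting $y=1$ proves Eq. (4). The last case also gives $F(x)\sim\Lambda(1/x)\sim4\pi/\ln x$.

For the density, the case $x_0=0$ arises only for arrays without stagnation points, and is Eq. (17). If $0<x_0<\infty$, the functions $tq(ty)/D$ are locally uniformly Lipschitz by Eq. (16). Their integrals over compact intervals of $(0,\infty)$ converge to those of $x_0f(x_0y)$. They therefore converge pointwise, which gives Eq. (5).

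If $x_0=\infty$, put

$$L=\ln\frac{4e^{-2\gamma}Dt}{a_*^2}\sim\ln x,\qquad\Pi(y)=\frac{L^2\,t\,q(ty)}{4\pi D}.$$

Equation (26) gives, for all $s_1,s_2>0$,

$$\int_0^\infty(e^{-s_1y}-e^{-s_2y})\,\Pi(y)\,dy\to\ln(s_2/s_1).$$

Hence the finite measures $(e^{-y}-e^{-2y})\Pi\,dy$ converge weakly to $(e^{-y}-e^{-2y})\,dy/y$. By Eqs. (16) and (26), $\Pi$ is locally uniformly Lipschitz, so $\Pi(1)\to1$. This holds for both flows, and completes Eqs. (5) and (9). The same weak convergence yields

$$\frac{L^2}{4\pi D}\big[\mathcal S(t)-\Phi(1/t)\big]\to\int_0^\infty\big(1_{y>1}-1+e^{-y}\big)\frac{dy}y=-\gamma .$$

Together with Eq. (26), this is Eq. (10), and the theorem is proved.

For the dipole with wells at $\mp a$, all the constants are explicit. Here $M=Qa/\pi$ and $\ell=a\,Pe$. In the time unit $2\pi a^2/Q$, the crossover time is $t_*=Pe^3$, and for $1\ll t\ll Pe^3$,

$$p(t)\sim\tfrac23(2\pi)^{-2/3}t^{-4/3}.$$

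The amplitude is twice that printed in [1], because the streamlines on both sides of the axis contribute.

The effective radius follows by the method of images. The map $\Psi$ sends the dipole flow onto a cylinder of circumference $Q$, so

$$g=\frac1{2\pi D}\sum_{j\in\mathbb Z}K_0\big(|\Psi-\Psi'+ijQ|/2D\big),$$

where $\Psi$ and $\Psi'$ denote the values at the two points. The term $j=0$ is $g_\infty$. Consequently, at every Péclet number,

$$a_*=\tfrac12e^\gamma a\,Pe\,\exp\Big[-2\sum_{j\ge1}K_0(j\pi Pe)\Big]. \tag{27}$$

Equation (10) agrees with the leading terms of the classical flux into an absorbing disk of radius $a_*$ [9]. At late times the whole array acts as such a disk.

The reversal symmetry also bears on an observation left unexplained in [1], namely that a linear quadrupole and its inverse gave different $p(t)$ in lattice simulations. For point wells in the plane with flux-weighted release, the two densities are identical at all $t$ and $Pe$. The observed difference must come from features of the simulation outside this model, such as the treatment of the wells on the lattice.

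In summary, the transit-time tail of every neutral planar array follows one scaling function of $t/t_*$, selected by the leading multipole order. The convective power law occupies the window $t\ll t_*$. At any finite Péclet number, diffusion eventually takes over, even for the dipole, and gives $p(t)\sim4\pi D/(Qt\ln^2t)$ regardless of geometry. Non-neutral arrays and bounding walls are not treated. For arrays with stagnation points, the convective window is established for $S(t)$, and hence for averages of $p$ over intervals $[t,(1+\epsilon)t]$, but the pointwise form of $p$ in that window remains unproved.

**References**

1. J. Koplik, S. Redner and E. J. Hinch, "Universal and non-universal first-passage properties of planar multipole flows", arXiv:cond-mat/9406120 (1994).

2. J. Koplik, S. Redner and E. J. Hinch, *Phys. Rev. E* **50**, 4650 (1994); P. Kurowski, I. Ippolito, J. P. Hulin, J. Koplik and E. J. Hinch, *Phys. Fluids* **6**, 108 (1994); L. Mittag and M. J. Stephen, *J. Stat. Phys.* **78**, 377 (1995); J. Luo, M. Dentz, O. A. Cirpka and P. K. Kitanidis, "Breakthrough curve tailing in a dipole flow field", *Water Resour. Res.* **43** (2007); M. A. Zouache, I. Eames, C. A. Klettner and P. J. Luthert, "Flow and passive transport in planar multipolar flows", *J. Fluid Mech.* (2019). We have not consulted these works in full, and rely mainly on the accounts in [1,3].

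3. M. Z. Bazant, *Proc. R. Soc. A* **460**, 1433 (2004); J. Choi, D. Margetis, T. M. Squires and M. Z. Bazant, *J. Fluid Mech.* **536**, 155 (2005); E. Boulais and T. Gervais, arXiv:2003.05818 (2020). The streamline transformation is due to Boussinesq.

4. Al. B. Zamolodchikov, "Generalized Mathieu equation and Liouville TBA", in *Quantum Field Theories in Two Dimensions*, Vol. 2 (World Scientific, 2012).

5. P. V. Danckwerts, *Chem. Eng. Sci.* **2**, 1 (1953); F. Cornaton and P. Perrochet, *Adv. Water Resour.* **29**, 1267 (2006), arXiv:1108.5483. For a related symmetry in radial flow, see P. L. Krapivsky and S. Redner, "First-passage duality", arXiv:1807.07651 (2018).

6. J. Nash, *Amer. J. Math.* **80**, 931 (1958); E. A. Carlen and M. Loss, *Duke Math. J.* **81**, 135 (1995). The estimate is applied with absorbing boundaries on domains that exhaust the punctured plane.

7. D. Williams, *Proc. London Math. Soc.* **28**, 738 (1974); L. C. G. Rogers and J. W. Pitman, *Ann. Probab.* **9**, 573 (1981).

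8. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.1.

9. H. S. Carslaw and J. C. Jaeger, *Conduction of Heat in Solids*, 2nd ed. (Oxford, 1959).
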